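\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{question}[theorem]{Question}
\newtheorem{thm}{Theorem}
\numberwithin{equation}{section}

\newcommand{\symm}{\mathfrak{S}}
\newcommand{\lcov}{\vartriangleleft}
\newcommand{\Orb}{\mathcal{O}}

\begin{document}

\title{Undirected Bruhat graphs, legal moves, and special matchings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The undirected Bruhat graph of a permutation $w$ has the interval $[e,w]$ as its vertex set, with an edge between permutations that differ by a transposition. We determine all isomorphisms between these graphs. Our first result proves a conjecture of Gaetz and Gao: the orbit of the identity under graph automorphisms is a Bruhat interval, and special matchings generate it. Our second result implies that the undirected graph determines the poset $[e,w]$. The proofs rest on a description of the transpositions that carry a permutation into a lower interval. We also show that the conjecture does not extend to all Coxeter groups.
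\end{abstract}

\maketitle

\section{Introduction}

Bruhat graphs play a central role in Kazhdan--Lusztig theory and in the study of Schubert varieties (see, for example, \cite{BB,Carrell,Dyer}). For $w\in\symm_n$, the \emph{undirected Bruhat graph} $\Gamma(w)$ has vertex set $[e,w]$, and two vertices are adjacent when they differ by a transposition. If the edges are directed by length, then the graph carries the same information as the poset $[e,w]$ \cite{Dyer}. Without the directions, an automorphism can move the identity. Multiplication by a descent of $w$ is the simplest example.

These automorphisms were studied by Gaetz and Gao \cite{GG}, who showed that $\Gamma(w)$ is vertex-transitive exactly when $w$ avoids $3412$, $4231$, $34521$ and $54123$. They also showed that the \emph{special matchings} of $[e,w]$, which were introduced in \cite{Brenti,BCM} to compute Kazhdan--Lusztig polynomials, are automorphisms of $\Gamma(w)$. They conjectured that the \emph{identity orbit}
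\[
\Orb(w):=\{\varphi(e):\varphi\in\operatorname{Aut}\Gamma(w)\}
\]
is always a Bruhat interval, and that special matchings suffice to generate it. Our first main result proves both statements.

\begin{thm}\label{thm:orbit}
For every $w\in\symm_n$ there is $v\le w$ such that $\Orb(w)=[e,v]$. Moreover, $\Orb(w)$ is the orbit of $e$ under the special matchings of $[e,w]$.
\end{thm}

We deduce this from a description of all isomorphisms. A more explicit form is given in Theorem~\ref{thm:solid}.

\begin{thm}\label{thm:iso}
Let $w'$ and $w$ be permutations. Every graph isomorphism $\Gamma(w')\to\Gamma(w)$ is a poset isomorphism $[e,w']\to[e,w]$ followed by a product of special matchings of $[e,w]$. In particular, $\Gamma(w')\cong\Gamma(w)$ if and only if $[e,w']\cong[e,w]$.
\end{thm}

For the longest permutation, the automorphism group was found by Ganesan \cite{Ganesan}. Special matchings in symmetric groups have been classified (see \cite{CM}), and a proof of combinatorial invariance of Kazhdan--Lusztig polynomials has recently appeared \cite{OAI}. These last results concern the order relation, which a graph isomorphism need not respect. We know of no progress on the identity orbit beyond \cite{GG}.

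Our method resembles, in two respects, the proof by Brenti, Carnevale and Tenner \cite{BCT} that odd diagram classes are Bruhat intervals. They decide whether a transposition is \emph{legal}, meaning that it stays in the class, by inspecting the rectangle that it spans. They then propagate this information by completing squares. Borrowing their term, we call a transposition legal when it leads into $[e,w]$ from outside. The rectangle test shows that the legal moves at any permutation form a complete bipartite graph, and completing squares shows that an isomorphism is determined near the identity. Together, these two facts leave very few possibilities. Rigidity arguments of a similar kind, for poset maps, are due to du Cloux \cite{duCloux} and to Brenti, Caselli and Marietti \cite{BCM}. Recovering transpositions from short cycles is also the approach of \cite{Ganesan}.

Section~\ref{sec:notation} fixes notation, and Section~\ref{sec:elementary} lists the isomorphisms from which all others are built. Legal moves are developed in Section~\ref{sec:legal}. In Section~\ref{sec:frames} we attach a tree to each isomorphism, and in Section~\ref{sec:forks} we use legality to control the branching of this tree. The last section contains the proofs of Theorems~\ref{thm:orbit} and~\ref{thm:iso}, a consequence for Kazhdan--Lusztig polynomials, and a counterexample in type $\widetilde B_3$.

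\section{Notation and preliminaries}\label{sec:notation}

We write $[n]=\{1,\dots,n\}$, $s_i=(i\ i+1)$, and $w_0$ for the longest element of $\symm_n$. Products are compositions, so $y(p\,p')$ is obtained from $y$ by exchanging positions $p$ and $p'$. Two permutations are \emph{adjacent} if they differ by a transposition. The \emph{lower neighbors} of $y$ are the $\ell(y)$ adjacent permutations of smaller length, and they are obtained by deleting one letter from a reduced word. We use the subword property and other basic facts from \cite[Chapter 2]{BB} without comment. By \cite[Proposition 3.3]{Dyer}, a poset isomorphism between Bruhat intervals is also an isomorphism of their Bruhat graphs.

The \emph{dots} of $y$ are the points $(p,y(p))$, drawn in row $p$ and column $y(p)$ of a matrix. For $0\le p,q\le n$, set
\[
\delta_y(p,q):=\min\{p,q\}-|\{k\le p: y(k)\le q\}|.
\]
Then $y\le w$ if and only if $\delta_y\le\delta_w$ everywhere \cite[Theorem 2.1.5]{BB}. Relative to $(p,q)$, a dot is \emph{north} if its row is at most $p$, and \emph{west} if its column is at most $q$. This divides the dots into four quadrants NW, NE, SW and SE. The number $\delta_y(p,q)$ counts the NE dots if $p\le q$, and the SW dots if $p\ge q$.

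For $k\le l$, put $s_{[k,l]}:=s_ks_{k+1}\cdots s_l$. Its function $\delta$ is $1$ at the points $(p,q)$ with $k\le q\le p\le l$, and is $0$ elsewhere. Therefore
\begin{equation}\label{eq:run}
\begin{aligned}
s_{[k,l]}\le w&\iff w(p)\le k\text{ for some }p>l,\\
s_{[k,l]}^{-1}\le w&\iff w(p)>l\text{ for some }p\le k.
\end{aligned}
\end{equation}
We call $[k,l]$ a \emph{gap} of $w$ if it is minimal under inclusion subject to $s_{[k,l]}\not\le w$.

We often regard transpositions as edges on the vertex set $[n]$. If $t_1,\dots,t_m$ form a forest, then deleting $t_k$ from $t_1\cdots t_m$ amounts to right multiplication by $t_m\cdots t_{k+1}t_kt_{k+1}\cdots t_m$. We call these $m$ transpositions the \emph{deletion labels} of the product. They generate the same group as the $t_k$, so they too form a forest.

\begin{lemma}\label{lem:squares}
Let $z\in\symm_n$.
\begin{enumerate}
\item[(a)] If $t\ne t'$ are transpositions, then the common neighbors of $zt$ and $zt'$ are $z$, $ztt'$ and $zt't$. There are two of them if $t$ and $t'$ are disjoint, and three otherwise.
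\item[(b)] If three distinct neighbors $zt$, $zt'$, $zt''$ of $z$ have a second common neighbor, then $t,t',t''$ form a triangle.
\end{enumerate}
\end{lemma}

\begin{proof}
A product of two disjoint transpositions has two factorizations into two transpositions. A $3$-cycle has three, and they use the edges of a triangle.
\end{proof}

The six permutations that agree with $z$ outside three given positions induce a $K_{3,3}$. We identify them with $\symm_3$ by their patterns. Their intersection with any $[e,w]$ is then an order ideal of $\symm_3$.

A \emph{special matching} of $[e,w]$ is an involution $M$ such that $M(y)\lcov y$ or $y\lcov M(y)$ for all $y$, and such that $y\lcov z\ne M(y)$ implies $M(y)<M(z)$. Every special matching of $[e,w]$ is an automorphism of $\Gamma(w)$ \cite{GG}. Special matchings have the following lifting property \cite{Brenti,BCM}: if $M(v)<v$ and $y\le v$, then $M(y)\le v$ and $\min\{y,M(y)\}\le M(v)$.

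\begin{lemma}\label{lem:orbit}
The orbit $O$ of $e$ under the special matchings of $[e,w]$ is an interval $[e,v]$.
\end{lemma}

\begin{proof}
If $[e,y]\subseteq O$ and $M$ is a special matching, then $[e,M(y)]\subseteq O$. This is clear if $M(y)<y$, and otherwise it follows from lifting. Hence $O$ is an order ideal. If $v$ is maximal in $O$, then $M(v)<v$ for every $M$. So $[e,v]$ is stable under every $M$, and contains $O$.
\end{proof}

\begin{definition}
A permutation $w\in\symm_n$, with $n\ge2$, is \emph{solid} if $s_j\le w$ for all $j\in[n-1]$ and $s_js_{j+1}s_j\le w$ for all $j\in[n-2]$.
\end{definition}

\begin{lemma}\label{lem:product}
Every $[e,w]$ is isomorphic, simultaneously as a poset and as a graph, to a Cartesian product of intervals $[e,w_k]$ with each $w_k$ solid. If $w$ is solid, then $\Gamma(w)$ is not a Cartesian product of two smaller graphs.
\end{lemma}

\begin{proof}
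Suppose that $s_js_{j+1}s_j\not\le w$. In a reduced word for $w$, all letters $s_j$ then precede all letters $s_{j+1}$, or the reverse. After commutations, $w=w_1w_2$, where one factor uses only indices at most $j$ and the other uses only larger indices. Multiplication $[e,w_1]\times[e,w_2]\to[e,w]$ is an isomorphism of posets and of graphs, by the subword property and the description of lower neighbors. The first claim follows by iterating and shifting indices.

In a Cartesian product, if two edges at a vertex come from different factors, then their other ends have exactly two common neighbors. So all edges of a $K_{3,3}$ come from one factor. If $(p\,q)\le w$ and $q>p+1$, then the permutations of $\{p,p+1,q\}$ form a $K_{3,3}$ in $\Gamma(w)$ containing $e$, $s_p$ and $(p\,q)$. If $w$ is solid, then $e$, $s_p$ and $s_{p+1}$ also lie in a $K_{3,3}$. Hence all edges at $e$ come from one factor, and the other factor is a point.
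\end{proof}

\begin{lemma}\label{lem:noturn}
Let $w$ be solid and $s_{i+1}s_is_{i-1}\not\le w$. Then $s_{[i-2,i]}\le w$ if $i\ge3$, and $s_{[i,i+2]}\le w$ if $i\le n-3$.
\end{lemma}

\begin{proof}
We apply \eqref{eq:run} repeatedly. By hypothesis $w([i-1])\subseteq[i+1]$. Since $s_{i+1}s_i\le w$, we get $w(i)\ge i+2$. Since $s_{i-2}s_{i-1}\le w$, some value at most $i-2$ occurs in a position at least $i$, and this position must exceed $i$. Similarly, $s_is_{i-1}\le w$ puts the value $i+1$ in a position at most $i-1$. Since $s_{i+1}s_{i+2}\le w$, some value at most $i+1$ occurs after position $i+2$, and this value must be at most $i$.
\end{proof}

\section{Elementary isomorphisms}\label{sec:elementary}

Inversion and conjugation by $w_0$ are automorphisms of Bruhat order. Left or right multiplication by a descent of $w$ on that side is a special matching of $[e,w]$. We need two further maps.

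Suppose that $\delta_y(i,i)\le1$. The \emph{partial inverse} $\iota_i(y)$ is defined using the quadrants at $(i,i)$. Reflect the NW dots in the main diagonal, and keep the SE dots. If there is an NE dot $(p,q)$, then there is also one SW dot $(p',q')$, and we replace these two by $(q',q)$ and $(p',p)$.

\begin{lemma}\label{lem:partial}
The map $\iota_i$ is an involutive poset automorphism of $\{y:\delta_y(i,i)\le1\}$. It fixes every $s_j$ and every $s_js_{j+1}s_j$. It exchanges $s_js_{j+1}$ with $s_{j+1}s_j$ if $j<i$, and fixes both if $j\ge i$.
\end{lemma}

\begin{proof}
On $[0,i]^2$ the function $\delta_y$ depends only on the NW dots, and on $[i,n]^2$ it depends only on the SE dots. So $\iota_i$ transposes $\delta_y$ on the first square and preserves it on the second. There is at most one NE dot and at most one SW dot, so $\delta_y(p,q)=\delta_y(p,i)\,\delta_y(i,q)$ at all other points. Hence Bruhat comparisons can be tested on the two squares, and $\iota_i$ preserves them. The remaining claims follow directly from the definition.
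\end{proof}

Thus $\iota_i$ is an isomorphism $\Gamma(w)\to\Gamma(\iota_i(w))$ whenever $\delta_w(i,i)\le1$. Comparing the functions $\delta$ shows that this condition is equivalent to $s_is_{i-1}s_{i+1}s_i\not\le w$, for $2\le i\le n-2$.

Next, let $2\le i\le n-2$ and suppose that $s_{i+1}s_is_{i-1}\not\le w$. By \eqref{eq:run}, the interval $[e,w]$ lies in
\[
D_i:=\{y: y([i-1])\subseteq[i+1]\}.
\]
Each $y\in D_i$ has exactly two dots whose row is at least $i$ and whose column is at most $i+1$. We call them the \emph{passing dots}, and we let $\tau_i(y)$ be the result of exchanging their values. Equivalently, write $y=y_1y_2$, where $y_1$ permutes $[i+1]$ and $y_2$ permutes $\{i,\dots,n\}$. Then $\tau_i(y)=y_1s_iy_2$. If $\tau_i$ preserves $[e,w]$, then we call it a \emph{middle multiplication}. Such maps appear in \cite{BCM,GG}, and we include a proof of the known fact (a) below.

\begin{lemma}\label{lem:middle}
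Suppose that $s_{i+1}s_is_{i-1}\not\le w$.
\begin{enumerate}
\item[(a)] If $\tau_i$ preserves $[e,w]$, then it is an automorphism of $\Gamma(w)$ and a special matching.
\item[(b)] If $\tau_i$ does not preserve $[e,w]$, then $i$ belongs to a gap of $w$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) An edge inside $D_i$ exchanges two values at most $i+1$, or two positions at least $i$. The map $\tau_i$ commutes with both operations, so it preserves adjacency. It changes length by one, because no dot lies between the passing dots.

Let $y\lcov z\ne\tau_i(y)$. As $\tau_i(y)$ and $\tau_i(z)$ are adjacent, we have $\tau_i(y)<\tau_i(z)$ unless $\tau_i(y)>y$ and $\tau_i(z)<z$. In that case the passing dots $(p,q)$ and $(p',q')$ of $y$ satisfy $p<p'$ and $q<q'$, while those of $z$ form an inversion. So $z$ is obtained by exchanging $q'$ with a value below $q$ in a row less than $i$, or by exchanging $q$ with a value above $i+1$ in a row greater than $p'$. Either way, the other passing dot lies inside the rectangle of the exchange. This contradicts $y\lcov z$.

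(b) Let $y\le w$ and $\tau_i(y)\not\le w$. The passing dots of $y$ again satisfy $p<p'$ and $q<q'$. The exchange raises $\delta_y$ by one at the points $(l,k)$ with $p\le l<p'$ and $q\le k<q'$, so $\delta_w(l,k)=\delta_y(l,k)$ at one such point. There $k\le i\le l$ and $\delta_y(l,k)=0$. Hence $s_{[k,l]}\not\le w$, and $[k,l]$ contains a gap. By \eqref{eq:run}, the dot $(p,q)$ gives $s_{[k,i-1]}\le y$ if $k<i$, and the dot $(p',q')$ gives $s_{[i+1,l]}\le y$ if $l>i$. So the gap contains $i$.
\end{proof}

\begin{definition}
The \emph{elementary isomorphisms} are inversion, conjugation by $w_0$, partial inversions, and left, right and middle multiplications, applied to those $\Gamma(w)$ for which they were defined above.
\end{definition}

The first three kinds are poset isomorphisms, and the last three are special matchings. Each takes the graph of a solid permutation to the graph of a solid permutation, and its inverse is again elementary.

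\begin{example}
The map $\iota_2$ is an automorphism of $\Gamma(4231)$. It exchanges $s_1s_2$ with $s_2s_1$, but fixes $s_2s_3$. The permutation $345621$ has no gaps, so $\tau_3$ is an automorphism of its graph. Thus $s_3\in\Orb(345621)$, although $s_3$ is neither a left nor a right descent.
\end{example}

\section{Legal moves}\label{sec:legal}

\begin{definition}
Fix $w$, and let $z\not\le w$. A transposition $t$ is \emph{legal} for $z$ if $zt\le w$.
\end{definition}

A legal transposition is necessarily an inversion of $z$. As in \cite{BCT}, legality can be read from a rectangle.

\begin{lemma}\label{lem:legal}
Let $z\not\le w$, and let $V$ be the set of points where $\delta_z>\delta_w$. If $\delta_z-\delta_w\ge2$ somewhere, then nothing is legal for $z$. Otherwise, the legal transpositions are those that exchange a dot lying NE of every point of $V$ with a dot lying SW of every point of $V$. In particular, they form a complete bipartite graph. Any two neighbors of $z$ in $[e,w]$ have a common neighbor in $[e,w]$.
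\end{lemma}

\begin{proof}
Exchanging an inversion $p<p'$ lowers $\delta_z$ by one on the rectangle
\[
\{(i,j): p\le i<p',\ z(p')\le j<z(p)\},
\]
and changes nothing else. This gives the description of the legal transpositions.

If $t$ and $t'$ are legal and disjoint, then $ztt'<zt$ is a common neighbor. Otherwise $zt$ and $zt'$ lie on one side of a $K_{3,3}$. If their patterns are odd, then $123$ is a common neighbor below both. If their patterns are even, then one has length two, and $132$ is a common neighbor below it.
\end{proof}

An isomorphism is defined only on $[e,w']$, but it can still detect permutations just outside this interval.

\begin{lemma}\label{lem:transport}
Let $\varphi:\Gamma(w')\to\Gamma(w)$ be an isomorphism. Let $z\not\le w'$, and suppose that its legal transpositions form a forest with $m\ge3$ edges. Let $u$ be adjacent to $\varphi(zt)$ for every legal $t$. Then $u\not\le w$. If $m\ge4$, then the permutations $\varphi(zt)$ are the only neighbors of $u$ in $[e,w]$.
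\end{lemma}

\begin{proof}
If $u\le w$, then $\varphi^{-1}(u)\ne z$ is a common neighbor of the $zt$. This contradicts Lemma~\ref{lem:squares}(b).

Let $m\ge4$, and let $\varphi(zg)$ be a neighbor of $u$ in $[e,w]$. For each legal $t$, the permutation $\varphi(zg)$ equals $\varphi(zt)$ or shares a neighbor with it in $[e,w]$, by Lemma~\ref{lem:legal}. So $tg$ is a product of two transpositions. If $g$ is not a transposition, then it has $n-3$ cycles and each $tg$ has $n-2$ cycles. Each legal $t$ then joins two points in one cycle of $g$. This is impossible for a forest with four edges. Hence $g$ is a transposition, and it is legal for $z$.
\end{proof}

Legal moves also determine the isomorphisms that merely relabel rows and columns.

\begin{proposition}\label{pro:linear}
Let $w\in\symm_n$ be solid, and let $g,h\in\symm_n$. If $\varphi(y)=gyh$ maps $[e,w']$ onto $[e,w]$, then $\varphi$ is a composition of elementary isomorphisms.
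\end{proposition}

\begin{proof}
If $w=w_0$, then every $s_j$ is a descent on both sides, and the claim is clear. Assume that $w\ne w_0$. The dot $(p,q)$ of $gyh$ corresponds to the dot $(h(p),g^{-1}(q))$ of $y$. Call a pair of rows \emph{flipped} if $h$ reverses its order, and a pair of columns flipped if $g^{-1}$ reverses its order. The \emph{status} of a pair records whether it is flipped. Legal transpositions are inversions, both for $w$ and for $w'$. This gives the following rule.
\begin{quote}
$(*)$ If $z\le w$ and exchanging its dots $(p,q)$ and $(p',q')$ leaves $[e,w]$, then $\{p,p'\}$ and $\{q,q'\}$ have the same status.
\end{quote}

Call $(i,j)$ a \emph{corner} if $w(i)\le j<w(i+1)$ and $w^{-1}(j)\le i<w^{-1}(j+1)$. (Up to conventions, the corners form the essential set of \cite{Fulton}.) If $w(i)<w(i+1)$, then letting $j$ increase from $w(i)$ produces a corner in row $i$. Likewise, every ascent of $w^{-1}$ is the column of a corner.

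Fix a corner $(i,j)$, take quadrants with respect to it, and fix an SE dot $(p',q')$ of $w$. Color each row $p\le i$ by the status of $\{p,p'\}$, and each column $q\le j$ by the status of $\{q,q'\}$. Suppose that $z\le w$ has the dot $(p',q')$ and satisfies $\delta_z(i,j)=\delta_w(i,j)$. Exchanging an NW dot of $z$ with $(p',q')$ leaves $[e,w]$. So, by $(*)$, the row and the column of each NW dot of $z$ have the same color.

Taking $z=w$, we may give each north dot of $w$ the color of its row, and each west dot the color of its column. Suppose that an NW dot forms an inversion with another dot of $w$. The other dot is not SE. Exchanging the two gives a permutation $z$ as above, which shows that they have the same color.

The dot in row $i$ is NW and forms an inversion with every NE dot. The dot in column $j$ is NW and forms an inversion with every SW dot. These two dots coincide or form an inversion. Hence all NE and SW dots have one color. The inversion graph of $w$ is connected, since $w\ge s_k$ for all $k$. So every NW dot is joined, through NW dots, to an NE or SW dot, and all colors are equal.

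We have shown that all pairs $\{p,p'\}$ with $p\le i$ and all pairs $\{q,q'\}$ with $q\le j$ have one status. Rotating by $180^\circ$ gives the corresponding statement for a fixed NW dot. An NW dot and an SE dot determine a pair of rows that occurs in both statements, so the status does not depend on the dot that we fix. In particular, the pairs
\[
\{p,i+1\}\ \ (p\le i),\qquad \{i,p\}\ \ (p>i),\qquad \{j,j+1\}
\]
all have the same status. For two corners in rows $i\le i'$, the pair $\{i,i'+1\}$ shows that their statuses agree. Therefore the pairs of rows $\{i,i+1\}$ at ascents of $w$, and the pairs of columns $\{j,j+1\}$ at ascents of $w^{-1}$, all have one status.

Precomposing with conjugation by $w_0$ changes every status, so we may assume that these pairs are not flipped. Using right multiplications by descents of $w$, arrange that $h(i)<h(i+1)$ at every descent $i$ of $w$. This does not affect the columns, so the common status remains ``not flipped''. Hence $h$ is increasing, and $h=e$. Left multiplications reduce $g$ to $e$ in the same way.
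\end{proof}

\section{Squares and frames}\label{sec:frames}

In this section and the next, $\varphi:\Gamma(w')\to\Gamma(w)$ is an isomorphism, where $w'\in\symm_{n'}$ and $w\in\symm_n$ are solid. Write
\[
\varphi(e)=x\qquad\text{and}\qquad\varphi(s_j)=xt_j.
\]
We call the list of transpositions $t_j$ the \emph{frame} of $\varphi$. Solidity gives $s_js_k\le w'$ for all $j,k$. By Lemma~\ref{lem:squares}(a),
\begin{equation}\label{eq:pair}
\varphi(s_js_k)\in\{xt_jt_k,\ xt_kt_j\}.
\end{equation}

\begin{lemma}\label{lem:frame}
We have $n'=n$, and the frame is a spanning tree on $[n]$. Consecutive edges $t_j$ and $t_{j+1}$ share a point, and $\varphi(s_js_{j+1}s_j)=xt_jt_{j+1}t_j$.
\end{lemma}

\begin{proof}
Let $H$ be the group generated by the frame. Every $y\le w'$ of length at least two is the top of a square in Bruhat order. By Lemma~\ref{lem:squares}(a) and induction on length, $\varphi(y)\in xH$. So $xH$ contains $e$ and every simple reflection, and $H=\symm_n$. This gives $n'\ge n$, and the same argument for $\varphi^{-1}$ gives equality. Hence the frame is a spanning tree. The other claims hold because $\varphi$ maps the $K_{3,3}$ on $\langle s_j,s_{j+1}\rangle$ to a $K_{3,3}$ through $x$, $xt_j$ and $xt_{j+1}$.
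\end{proof}

The next lemma shows that $\varphi$ is determined by its values on products of at most two distinct generators.

\begin{lemma}\label{lem:rigid}
Let $y\le w'$ involve at least three distinct generators. If $u\in\symm_n$ is adjacent to the image of every lower neighbor of $y$, then $u=\varphi(y)$.
\end{lemma}

\begin{proof}
Suppose not. Two distinct permutations have at most three common neighbors, so $\ell(y)=3$, and the three images form one side of a $K_{3,3}$. An order ideal of $\symm_3$ that contains one side contains at least two vertices of the other side. So the images have two common neighbors in $[e,w]$, and the lower neighbors of $y$ have two common neighbors. The inversions of $y$ form a forest, so this contradicts Lemma~\ref{lem:squares}(b).
\end{proof}

Call a word $s_{j_1}\cdots s_{j_m}$ in distinct letters \emph{faithful} if $\varphi(s_{j_a}s_{j_b})=xt_{j_a}t_{j_b}$ for all $a<b$. Lemma~\ref{lem:rigid} and induction on length give the following.

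\begin{corollary}\label{cor:faithful}
If a subword of a faithful word has its product in $[e,w']$, then $\varphi$ maps this product to $x$ times the corresponding product of the $t_j$.
\end{corollary}

\begin{definition}
The \emph{sign} $\varepsilon_j$ is $+$ if $\varphi(s_js_{j+1})=xt_jt_{j+1}$, and is $-$ otherwise. An index $i$ with $2\le i\le n-2$ is a \emph{fork} if $t_{i-1}$, $t_i$ and $t_{i+1}$ have a common point.
\end{definition}

If $i$ is not a fork, then these three edges form a path with $t_i$ in the middle. The basic computation at a fork is as follows.

\begin{lemma}\label{lem:transitive}
Let $t,t',t''$ be distinct edges of the frame with a common point. Let $y\le w'$ have length three. If the lower neighbors of $y$ have images $xtt'$, $xt't''$ and $v$, where $v\in\{xtt'',xt''t\}$, then $v=xtt''$.
\end{lemma}

\begin{proof}
Name the points so that $t=(0\,1)$, $t'=(0\,2)$ and $t''=(0\,3)$. Since $(tt')^{-1}t't''=(1\,2)(0\,3)$, the only common neighbors of $xtt'$ and $xt't''$ are $xt'$ and $xtt't''$. The first is the image of a simple reflection, so $\varphi(y)=xtt't''$. This is not adjacent to $xt''t$, because $(t''t)^{-1}tt't''=(1\,3)(0\,2)(0\,3)$ is a $4$-cycle.
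\end{proof}

\begin{proposition}\label{pro:signs}
We can make all signs $+$, without changing $x$ or the frame, by precomposing $\varphi$ with elementary isomorphisms.
\end{proposition}

\begin{proof}
Precomposing with inversion changes every sign. We claim that $\varepsilon_{i-1}\ne\varepsilon_i$ implies $s_is_{i-1}s_{i+1}s_i\not\le w'$. To prove this we may assume that $\varepsilon_{i-1}=-$ and $\varepsilon_i=+$. By solidity and the subword property, both $y=s_is_{i-1}s_{i+1}$ and $y^{-1}$ lie in $[e,w']$. The lower neighbors of $y$ have images $xt_{i-1}t_i$, $xt_it_{i+1}$ and $\varphi(s_{i-1}s_{i+1})$. Those of $y^{-1}$ have images $xt_{i+1}t_i$, $xt_it_{i-1}$ and $\varphi(s_{i-1}s_{i+1})$.

If $i$ were a fork, then Lemma~\ref{lem:transitive} would give two different values for $\varphi(s_{i-1}s_{i+1})$. So we may name the points so that $t_{i-1}=(1\,2)$, $t_i=(2\,3)$ and $t_{i+1}=(3\,4)$. Lemma~\ref{lem:rigid} gives $\varphi(y)=x(1\,2)(2\,3)(3\,4)$. Suppose that $ys_i\le w'$. It is a common neighbor of $s_{i-1}s_is_{i-1}$ and $s_is_{i+1}s_i$, whose images are $x(1\,3)$ and $x(2\,4)$. Hence $\varphi(ys_i)=x(1\,3)(2\,4)$. This is not adjacent to $\varphi(y)$, a contradiction. The claim follows.

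So we may precompose with $\iota_i$ whenever $\varepsilon_{i-1}\ne\varepsilon_i$. By Lemma~\ref{lem:partial}, this changes exactly the signs $\varepsilon_1,\dots,\varepsilon_{i-1}$. Repeating makes all signs equal, and an inversion then makes them $+$ if necessary.
\end{proof}

When all signs are $+$, we call a fork $i$ \emph{ascending} if $\varphi(s_{i-1}s_{i+1})=xt_{i-1}t_{i+1}$, and \emph{descending} otherwise.

\begin{lemma}\label{lem:forks}
Assume that all signs are $+$.
\begin{enumerate}
\item[(a)] If $i$ is a fork and $s_{i-1}s_is_{i+1}\le w'$, then $i$ is ascending. If $i$ is an ascending fork, then $s_{i+1}s_is_{i-1}\not\le w'$.
\item[(b)] Consecutive forks are both ascending or both descending.
\item[(c)] Let $k\ge j+2$, and suppose that $t_j$ and $t_k$ share a point. Then $j+1,\dots,k-1$ are forks. If they are ascending, then $\varphi(s_js_k)=xt_jt_k$.
\end{enumerate}
\end{lemma}

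\begin{proof}
For (a), apply Lemma~\ref{lem:transitive} to $s_{i-1}s_is_{i+1}$ and to its inverse. Part (b) follows from (a) and Lemma~\ref{lem:noturn}.

For (c), let $c$ be the common point. Consecutive edges of the frame meet, and the edges are distinct. If the sequence $t_j,\dots,t_k$ entered a branch of the tree at $c$, it could not return to $c$ without repeating an edge. So all these edges contain $c$. The last claim is the definition if $k=j+2$. For $k\ge j+3$, the element $s_js_{j+1}s_k$ lies in $[e,w']$. We apply Lemma~\ref{lem:transitive} to it, using induction on $k-j$.
\end{proof}

\section{Legality and forks}\label{sec:forks}

A gap of $w'$ yields a permutation whose legal moves form a star. We now show that a fork in the gap would turn this star into a graph that is not complete bipartite.

\begin{theorem}\label{thm:nogap}
If all signs are $+$ and $i$ is an ascending fork, then $i$ belongs to no gap of $w'$.
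\end{theorem}

\begin{proof}
Suppose that $[k,l]$ is a gap containing $i$. Solidity gives $l-k\ge2$. Name the points so that
\[
t_{i-1}=(0\,1),\qquad t_i=(0\,2),\qquad t_{i+1}=(0\,3).
\]
Every fork $m$ with $k<m<l$ is ascending. Indeed, if $l-k=2$ then we may assume that $m=i$, because otherwise $i=m\pm1$ and Lemma~\ref{lem:forks}(b) applies. If $l-k\ge3$, then $s_{[m-1,m+1]}\le w'$ by minimality of the gap, and Lemma~\ref{lem:forks}(a) applies.

\medskip
\textbf{Case 1.} Suppose that $k<i<l$. Put $z=s_k\cdots s_l$ and $u=xt_k\cdots t_l$. The word for $z$ is faithful, by \eqref{eq:pair} and Lemma~\ref{lem:forks}(c). By minimality of the gap, $\delta_z$ exceeds $\delta_{w'}$ only at $(l,k)$. Lemma~\ref{lem:legal} then shows that all $l-k+1$ inversions of $z$ are legal, and they form a star. By Corollary~\ref{cor:faithful}, the images of the lower neighbors of $z$ are obtained by deleting one factor $t_j$ from $u$. So $u\not\le w$ by Lemma~\ref{lem:transport}, and all deletion labels of $t_k\cdots t_l$ are legal for $u$. Up to a simultaneous conjugation, the labels for $t_{i+1}$, $t_i$ and $t_{i-1}$ are
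\begin{equation}\label{eq:path}
(0\,3),\qquad(3\,2),\qquad(2\,1).
\end{equation}

If $l-k\ge3$, then Lemma~\ref{lem:transport} says that nothing else is legal for $u$. The legal transpositions then form a forest with two disjoint edges. A complete bipartite graph with two disjoint edges contains a cycle, so this contradicts Lemma~\ref{lem:legal}.

If $l-k=2$, then the labels are exactly those in \eqref{eq:path}. By Lemma~\ref{lem:legal}, the transposition $(0\,1)$ is legal too. Hence
\[
v:=u(0\,1)=x(1\,2)(1\,3)\le w.
\]
This element differs from $x$, and it is adjacent to $x(1\,2)=\varphi(s_{i-1}s_is_{i-1})$ and to $x(2\,3)=\varphi(s_is_{i+1}s_i)$. The transpositions $s_{i-1}s_is_{i-1}$ and $s_is_{i+1}s_i$ are disjoint, so their only common neighbor other than $e$ is $s_is_{i-1}s_{i+1}s_i$. Thus $v=\varphi(s_is_{i-1}s_{i+1}s_i)$. The word $s_is_{i-1}s_{i+1}$ is faithful, so $v$ must be adjacent to $x(0\,2)(0\,1)(0\,3)$. But these two permutations differ at all four named points, a contradiction.

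\medskip
\textbf{Case 2.} Suppose that $l=i$. Lemmas~\ref{lem:forks}(a) and~\ref{lem:noturn} give $k\le i-3$. Put
\[
z=s_k\cdots s_{i-1}\,s_{i+1}s_i\qquad\text{and}\qquad u=xt_k\cdots t_{i-1}\,t_{i+1}t_i.
\]
All forks $m$ with $k<m\le i$ are ascending, so the word for $z$ is faithful. The values of $z$ in positions $k,\dots,i+2$ are
\[
k+1,\ \dots,\ i,\quad i+2,\quad k,\quad i+1.
\]
Thus $\delta_z$ is the pointwise maximum of the functions $\delta$ for $s_{[k,i]}$ and $s_{i+1}s_i$. It exceeds $\delta_{w'}$ only at $(i,k)$. By Lemma~\ref{lem:legal}, the legal transpositions for $z$ are the $(p\ \,i+1)$ with $k\le p\le i$. They form a star with $i-k+1\ge4$ edges. Deleting $s_{i+1}$ from $z$ is not legal, so the legal moves are exactly the deletions of the other letters.

By Corollary~\ref{cor:faithful} and Lemma~\ref{lem:transport}, we have $u\not\le w$, and the legal transpositions for $u$ are exactly the deletion labels for $t_k,\dots,t_i$. They form a forest. The labels for $t_i$ and $t_{i-1}$ are $(0\,2)$ and $(1\,3)$, which are disjoint. This again contradicts Lemma~\ref{lem:legal}.

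\medskip
\textbf{Case 3.} Suppose that $k=i$. Consider the isomorphism
\[
\Gamma(w_0w'^{-1}w_0)\to\Gamma(w^{-1}),\qquad y\mapsto\varphi(w_0y^{-1}w_0)^{-1}.
\]
The $j$th edge of its frame is $xt_{n-j}x^{-1}$, its signs are $+$, and $n-i$ is an ascending fork. The permutation $w_0w'^{-1}w_0$ has the gap $[n-l,n-i]$. This is excluded by Case 2.
\end{proof}

\begin{corollary}\label{cor:remove}
If $\varphi$ has a fork, then precomposing with suitable elementary isomorphisms reduces the number of forks.
\end{corollary}

\begin{proof}
By Proposition~\ref{pro:signs}, we may assume that all signs are $+$. Precomposing with conjugation by $w_0$ reverses the frame, keeps the signs $+$, and exchanges ascending forks with descending ones. So we may assume that some fork $i$ is ascending. By Lemma~\ref{lem:forks}(a), Theorem~\ref{thm:nogap} and Lemma~\ref{lem:middle}, the map $\tau_i$ is a middle multiplication of $[e,w']$.

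We have $\tau_i(e)=s_i$ and $\tau_i(s_i)=e$. Also $\tau_i(s_j)=s_js_i$ for $j<i$, and $\tau_i(s_j)=s_is_j$ for $j>i$. By \eqref{eq:pair} and Lemma~\ref{lem:forks}(b) and (c), these last two elements have images $xt_jt_i$ and $xt_it_j$. So $\varphi\tau_i$ sends $e$ to $xt_i$, and its frame is
\[
t_it_1t_i,\ \dots,\ t_it_{i-1}t_i,\quad t_i,\quad t_{i+1},\ \dots,\ t_{n-1}.
\]
Each triple of consecutive edges not centered at $i$ is unchanged or conjugated by $t_i$. With the points named as before, the triple centered at $i$ becomes $(1\,2),(0\,2),(0\,3)$. So the fork at $i$ disappears, and no new fork is created.
\end{proof}

\section{Identity orbits are Bruhat intervals}\label{sec:main}

We now assemble the pieces. We treat solid permutations first, and then pass to products.

\begin{theorem}\label{thm:solid}
If $w'$ and $w$ are solid, then every isomorphism $\varphi:\Gamma(w')\to\Gamma(w)$ is a composition of elementary isomorphisms.
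\end{theorem}

\begin{proof}
By Corollary~\ref{cor:remove} and Proposition~\ref{pro:signs}, we may assume that $\varphi$ has no forks and that all its signs are $+$. The frame is then a path, listed in order. So there is $h\in\symm_n$ with $t_j=h^{-1}s_jh$ for all $j$. The map $y\mapsto xh^{-1}yh$ preserves adjacency. By \eqref{eq:pair} and Lemma~\ref{lem:frame}, it agrees with $\varphi$ on all elements that involve at most two generators. By Lemma~\ref{lem:rigid} and induction on length, it agrees with $\varphi$ everywhere. Now apply Proposition~\ref{pro:linear}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:iso}]
Factor both intervals as in Lemma~\ref{lem:product}. The graphs are connected and their factors are prime. The Sabidussi--Vizing theorem, in the form of \cite[Theorem 6.8]{HIK}, says that an isomorphism between two such products consists of a bijection between the factors and an isomorphism on each factor.

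By Theorem~\ref{thm:solid}, each of these isomorphisms is a composition of poset isomorphisms and special matchings. The conjugate of a special matching by a poset isomorphism is a special matching, so we can move all the poset isomorphisms to the front. Finally, a special matching of one factor, extended by the identity on the others, is a special matching of the product. This proves the first statement. The second follows from the first and from \cite[Proposition 3.3]{Dyer}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:orbit}]
Poset automorphisms of $[e,w]$ fix $e$, and special matchings are graph automorphisms. So Theorem~\ref{thm:iso} shows that $\Orb(w)$ is the orbit of $e$ under the special matchings. It is an interval by Lemma~\ref{lem:orbit}.
\end{proof}

The proof of Lemma~\ref{lem:orbit} also shows how to find the top of $\Orb(w)$. Start at $e$, and apply special matchings that increase length for as long as there is one.

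By \cite[Section 8]{BCM}, a poset isomorphism between lower intervals preserves Kazhdan--Lusztig polynomials, and $P_{y,w}=P_{M(y),w}$ for each special matching $M$ of $[e,w]$. Theorem~\ref{thm:iso} therefore gives an undirected form of combinatorial invariance.

\begin{corollary}
If $\varphi:\Gamma(w')\to\Gamma(w)$ is a graph isomorphism, then $P_{y,w'}=P_{\varphi(y),w}$ for all $y\le w'$.
\end{corollary}

The graph $\Gamma(w)$ is defined in any Coxeter group, with reflections in place of transpositions. In that generality, Theorem~\ref{thm:orbit} is false.

\begin{proposition}\label{pro:counter}
Let $W$ be of type $\widetilde B_3$, with generators $a,b,c,d$, where $m(a,b)=m(b,d)=3$, $m(b,c)=4$, and all other pairs commute. For $w=ba\cdot bcbc\cdot db$, the orbit $\Orb(w)$ is not an interval.
\end{proposition}

\begin{proof}
By parabolic factorization and the subword property, each element of $[e,w]$ is uniquely a product $pgq$ with
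\[
p\in\{e,a,ba\},\qquad g\in\langle b,c\rangle,\qquad q\in\{e,d,db\},
\]
and the lengths add. So $[e,w]=\langle a,b\rangle\langle b,c\rangle\langle b,d\rangle$ has $72$ elements, of average length $4$, and $\Gamma(w)$ has $288$ edges. In a product $g_1g_2g_3$ from these three dihedral groups, multiplying one factor by a reflection of its group gives a neighbor. This produces eight distinct neighbors of $pgq$: two with a different $p$, two with a different $q$, and four in which only $g$ changes. Since $72\cdot8/2=288$, these are all the edges. The element $z=bcbc$ is central in $\langle b,c\rangle$. Hence $g_1g_2g_3\mapsto g_1zg_2g_3$ is a well-defined automorphism, and $z\in\Orb(w)$.

It remains to show that $c\notin\Orb(w)$, since $c<z$. Call a triple of neighbors of a vertex \emph{closed} if it has a second common neighbor. At $e$, the neighbor $b$ lies in at least five closed triples: one in $\langle a,b\rangle$, three in $\langle b,c\rangle$, and one in $\langle b,d\rangle$.

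If $t_1t_2=t_3t_4\ne e$ for reflections $t_1,\dots,t_4$, then these generate a dihedral reflection subgroup \cite[Lemma 3.1]{Dyer}. So the three roots that label a closed triple are coplanar. The neighbors of $c$ are the elements $tc$ for which the root of $t$ is one of
\[
\alpha_a,\quad\alpha_a+\alpha_b,\quad\alpha_d,\quad\alpha_d+c(\alpha_b),
\]
or one of the four positive roots of $\langle b,c\rangle$. Inspecting the coefficients of $\alpha_a$ and $\alpha_d$ shows that the only coplanar triples are $\{\alpha_a,\alpha_a+\alpha_b,\alpha_b\}$, $\{\alpha_d,\alpha_d+c(\alpha_b),c(\alpha_b)\}$, and the triples of roots of $\langle b,c\rangle$. Since $c(\alpha_b)\ne\alpha_b$, no neighbor of $c$ lies in more than four closed triples.
\end{proof}

This example uses both a branch node and an edge with label $4$ in the Coxeter diagram. Our arguments do not decide what happens when only one of these features is present.

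\begin{question}
Is $\Orb(w)$ a Bruhat interval for every element $w$ of a finite Coxeter group? Does Theorem~\ref{thm:iso} hold in types $D$ and $E$?
\end{question}

\end{document}
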